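\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\supp}{supp}

\title[Large groups with a given automorphism group]{Large groups with a given automorphism group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Asgharzadeh, Golshani, Herden and Shelah, if $\mathbf V=\mathbf L$ and $L\cong\Aut(H)$ for one group $H$ whose centre has more than $2^{|L|+\aleph_0}$ elements, then $L$ is the automorphism group of arbitrarily large groups. We give a short self-contained proof, which yields a group of every cardinality above that bound. The group is an explicit central product, and no automorphisms are predicted or killed by recursion. The same construction proves their almost free extension theorem, once a missing hypothesis is supplied.
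\end{abstract}

\maketitle

\section{Introduction}

Which groups are the automorphism groups of arbitrarily large groups? The best known result is due to Asgharzadeh, Golshani, Herden and Shelah \cite{AGHS}, and theirs is the only proof I know. (Numbering and comments refer to the arXiv text of \cite{AGHS}; I have not seen the journal text.) We prove their characterization in a stronger form.

\begin{thmA}
Assume $\mathbf V=\mathbf L$. Let $L$ be a group and $\kappa=|L|+\aleph_0$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every cardinal $\lambda>2^\kappa$ there is a group $K$ with $|K|=\lambda$ and $\Aut(K)\cong L$.
\item[(b)] There is a group $H$ with $\Aut(H)\cong L$ and $|Z(H)|>2^\kappa$.
\end{enumerate}
\end{thmA}

For regular $\lambda$ this is \cite[Corollary 1.4]{AGHS}. It is deduced there from an extension theorem \cite[Theorems 1.3 and 4.6]{AGHS}, whose statement needs some terminology.

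Call a regular uncountable cardinal $\lambda$ \emph{good} if there is a set $S\subseteq\lambda$ of ordinals of cofinality $\omega$ such that:
\begin{itemize}
\item $S\cap\beta$ is non-stationary in $\beta$ for each $\beta<\lambda$ of uncountable cofinality;
\item $\diamondsuit_\lambda(S)$ holds: there are sets $S_\delta\subseteq\delta$ such that $\{\delta\in S:X\cap\delta=S_\delta\}$ is stationary for every $X\subseteq\lambda$.
\end{itemize}
An abelian group is \emph{$\lambda$-free} if its subgroups of size $<\lambda$ are free. It is \emph{cotorsion-free} if it contains no copy of $\Q$, $\Z/p$ or the $p$-adic integers $J_p$, for any prime $p$. A torsion-free $\Z[L]$-module $C$ is \emph{one-generated} if $C/\Z[L]x$ is a torsion group for some $x\in C$.

\begin{thmB}
Let $H$ be a group with reduced centre $Z$, and let $L=\Aut(H)$. Let $\cG$ be a set of cotorsion-free $\Z[L]$-modules that contains a copy of every cotorsion-free one-generated submodule of $Z$, and assume $\Hom(H/Z,C)=0$ for all $C\in\cG$. Suppose that
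\[
\text{\rm(i) $Z$ is nonzero and cotorsion-free,}\qquad\text{or}\qquad\text{\rm(ii) }|Z|>2^{|L|+\aleph_0}.
\]
Then for every good $\lambda>|H|+2^{\aleph_0}$ there is a group $K=H\cdot Z(K)$ of cardinality $\lambda$ containing $H$ such that:
\begin{enumerate}
\item every automorphism of $K$ preserves $H$, and restriction $\Aut(K)\to L$ is an isomorphism;
\item $K$ is \emph{$\lambda$-free over $H$}: each subset of size $<\lambda$ lies in a subgroup $H\times M$, where $M$ is a submodule of $Z(K)$ and a direct sum of copies of members of $\cG$;
\item every homomorphism $H/Z\to Z(K)$ has image in $Z$.
\end{enumerate}
\end{thmB}

If the members of $\cG$ are free abelian, (2) makes $K/H$ a $\lambda$-free abelian group.

The hypothesis ``(i) or (ii)'' is absent from \cite{AGHS}, but \emph{the statement printed there is false}, already for $H=\Z\oplus\Z/2$. Condition (i) is necessary if $K/H$ is to be a $\lambda$-free abelian group, as \cite[Theorem 1.3]{AGHS} asserts. Condition (ii) is the case to which \cite{AGHS} applies the theorem. Section~\ref{s:compare}, which is not needed for the proofs, justifies these remarks.

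\subsection*{What is new}
The proof in \cite{AGHS} works with a hierarchy of seven classes of structures. It builds $K$ by a recursion of length $\lambda$, predicts automorphisms, kills them according to three kinds of ``activity'', and then analyses the survivors. We replace this by three independent steps.
\begin{itemize}
\item We write down rigid abelian groups $A_i$ by a formula that does not involve $H$ or $L$. Diamond serves only to put an $\omega$-sequence inside a given unbounded set (Section~\ref{s:rigid}).
\item We glue $A_i\otimes C_i$ to $H$ along central subgroups $C_i$. The automorphisms of the result are exactly those of $H$ that preserve every $C_i$ (Section~\ref{s:glue}).
\item When the centre is large, we find suitable $C_i$ by counting (Section~\ref{s:large}).
\end{itemize}
The last step also shrinks $H$ to size at most $2^\kappa$. This lets us reach every $\lambda>2^\kappa$, whereas the argument of \cite{AGHS} applies to good $\lambda>2^{|H|}$.

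Several ideas are borrowed. From \cite{AGHS} come the set of primes $P$, the use of the automorphisms $h\mapsto hf(h)$, and the idea of subtracting two elements of the same type. Adjoining limits twisted by elements of $\Zh$ is the classical method for realizing endomorphism rings \cite{DG,CG}; see \cite{AGS} for recent work. Systems that stay rigid after tensoring appear in Corner \cite{C}. Our guessing property is a form of Ostaszewski's $\clubsuit$ \cite{O}, and the freeness argument by disjoint tails is standard \cite{EM}. No realization theorem and no result of \cite{AGHS} is used.

\subsection*{Standard facts}
Besides Fodor's lemma we use the following; see \cite{EM,F} for the algebra.
\begin{enumerate}
\item[(F1)] If $\mathbf V=\mathbf L$, every uncountable successor cardinal is good (Jensen \cite{J}).
\item[(F2)] An abelian group $Y$ is cotorsion-free if and only if $\Hom(\Zh,Y)=0$, where $\Zh=\prod_pJ_p$. Such a $Y$ embeds in its $\Z$-adic completion $\widehat Y$, a reduced torsion-free group which is a $\Zh$-module, and $\widehat Y/Y$ is torsion-free. In particular, if $v\in\widehat Y$ and $\Zh v\subseteq Y$, then $v=0$.
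\item[(F3)] Divisible abelian groups are injective and are direct sums of copies of $\Q$ and the groups $\Z(p^\infty)$. An abelian group that has no $p$-torsion and is not $p$-divisible has a nonzero homomorphism to $J_p$.
\end{enumerate}
Tensor products are over $\Z$, and central subgroups are written additively.

\section{Rigid families}\label{s:rigid}

Let $\mu$ be an infinite cardinal. Consider torsion-free abelian groups $A_i$ with distinguished elements $e_i\neq0$, and write $a\mapsto\bar a$ for the map $A_i\to\bar A_i=A_i/\Z e_i$. The family $(A_i)$ is \emph{$\mu$-rigid} if each $\bar A_i$ is nonzero and $\mu^+$-free, and for every cotorsion-free $Y$ with $|Y|\le\mu$:
\begin{enumerate}
\item[(R1)] $\Hom(A_i,Y)=0$;
\item[(R2)] $\Hom(A_i,\bar A_j\otimes Y)=0$ for $j\ne i$;
\item[(R3)] every homomorphism $A_i\to\bar A_i\otimes Y$ is $a\mapsto\bar a\otimes u$ for some $u\in Y$.
\end{enumerate}
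The element $u$ is unique, since the groups are torsion-free. We also note a consequence of flatness.
\begin{enumerate}
\item[$(*)$] If $\nu$ is uncountable, $\bar A$ is $\nu$-free and $Y$ is torsion-free, then every subset of $\bar A\otimes Y$ of size $<\nu$ lies in a subgroup that is a direct sum of copies of $Y$.
\end{enumerate}

\begin{lemma}\label{l:rigid}
Let $\lambda>2^{\aleph_0}$ be good. There is a family $(A_i)_{i<\lambda}$ that is $\mu$-rigid for all infinite $\mu<\lambda$, with each $\bar A_i$ $\lambda$-free of cardinality $\lambda$.
\end{lemma}

\begin{proof}
\emph{Construction.} Let $x_\alpha$ $(\alpha<\lambda)$ be the unit vectors of $\Zh^\lambda$, and let $F=\bigoplus_\alpha\Z x_\alpha$. A \emph{label} is a triple $(i,b,\pi)\in\lambda\times F\times\Zh$. Enumerate the labels as $(\ell_\varepsilon)_{\varepsilon<\lambda}$.

We consider only those $\delta\in S$ for which $S_\delta$ is cofinal in $\delta$ and the label $(i_\delta,b_\delta,\pi_\delta):=\ell_{\min S_\delta}$ satisfies $\supp b_\delta\subseteq\delta$. For each of them choose a \emph{ladder}: a strictly increasing sequence $\eta_\delta:\omega\to S_\delta$, cofinal in $\delta$, that starts above $\min S_\delta$ and above $\supp b_\delta$. Then:
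\begin{enumerate}
\item[(G)] For every label $\ell_\varepsilon$ and every unbounded $U\subseteq\lambda$, some $\delta$ with this label has its ladder in $U$.
\end{enumerate}
Indeed, let $X=\{\varepsilon\}\cup(U\setminus\varepsilon)$, and take a large limit point $\delta\in S$ of $X$ with $S_\delta=X\cap\delta$.

Write $\pi_\delta=\sum_{k\geq0}k!\,a_{\delta,k}$ with $a_{\delta,k}\in\Z$, and put
\[
z_{\delta,k}=x_{\eta_\delta(k)}+a_{\delta,k}b_\delta,\qquad
y_{\delta,n}=\sum_{k\ge n}\frac{k!}{n!}\,z_{\delta,k}\in\Zh^\lambda .
\]
Thus
\begin{equation}\label{e:rel}
y_{\delta,n}=z_{\delta,n}+(n+1)y_{\delta,n+1},\qquad
y_\delta:=y_{\delta,0}=\pi_\delta b_\delta+\sum_k k!\,x_{\eta_\delta(k)}.
\end{equation}
Let $A_i$ be generated by $F$ and the $y_{\delta,n}$ with $i_\delta=i$, and let $e_i=x_0$. Then $|\bar A_i|=\lambda$, and $A_i/F$ is divisible.

\smallskip
\emph{Freeness.} For $\alpha<\beta<\lambda$, the ladders $\eta_\delta$ with $\alpha<\delta\le\beta$ have pairwise disjoint tails lying above $\alpha$. We prove this by induction on $\beta$; successor steps are trivial. If $\beta$ is a limit, choose a continuous increasing sequence $\alpha=\beta_0<\beta_1<\cdots$ cofinal in $\beta$, with $\beta_\zeta\notin S$ for $\zeta>0$. Apply the induction hypothesis to each interval $(\beta_\zeta,\beta_{\zeta+1}]$. If $\beta$ has a ladder, it meets each earlier ladder in a finite set, so the earlier tails can be shortened to avoid it.

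Now fix $i$ and $\beta>0$, and take disjoint tails $\{\eta_\delta(k):k\ge n_\delta\}$ for the $\delta\le\beta$ with $i_\delta=i$. Let $A'$ be generated by the $x_\alpha$ with $\alpha<\beta$ and the $y_{\delta,n}$ for these $\delta$. In the basis $(x_\alpha)_{\alpha<\beta}$ of $\bigoplus_{\alpha<\beta}\Z x_\alpha$, replace $x_{\eta_\delta(k)}$ by $z_{\delta,k}$ whenever $k\ge n_\delta$. This gives another basis, since $b_\delta$ involves only smaller indices. By \eqref{e:rel}, the unreplaced $x_\alpha$ and the $y_{\delta,n}$ with $n\ge n_\delta$ therefore generate $A'$.

These generators are independent. Indeed, \eqref{e:rel} lets us exchange $(y_{\delta,n})_{n_\delta\le n\le N}$ for $(z_{\delta,n})_{n_\delta\le n<N}$ together with $y_{\delta,N}$. The $y_{\delta,N}$ for different $\delta$ are independent modulo $F$, because their supports are cofinal in different limit ordinals. So $A'$ has a basis containing $x_0$. Every subset of $A_i$ of size $<\lambda$ lies in such an $A'$, so $\bar A_i$ is $\lambda$-free.

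\smallskip
\emph{Coordinates.} Let $Y$ be cotorsion-free with $|Y|<\lambda$. Every element $w$ of the torsion-free group $T=\bar A_j\otimes Y$ has a positive multiple of the form
\begin{equation}\label{e:form}
mw=\sum_{\alpha>0}\bar x_\alpha\otimes u_\alpha+\sum_{\gamma\in E}\bar y_\gamma\otimes v_\gamma ,
\end{equation}
where the sums are finite, $i_\gamma=j$ and $v_\gamma\neq0$. Map $T$ to $\widehat Y^{\lambda\setminus\{0\}}$ by $\bar a\otimes u\mapsto(a(\alpha)u)_{\alpha>0}$. For $\gamma\in E$ and large $k$, the coordinate of $mw$ at $\eta_\gamma(k)$ is $k!\,v_\gamma$. It follows that the map is injective, and we identify $T$ with its image. From \eqref{e:form} and (F2) we read off:
\begin{enumerate}
\item[(a)] $\supp w$ is countable, and $E$ is its set of limit points.
\item[(b)] All but finitely many coordinates of $w$ lie in $Y$, and all do if $E=\emptyset$.
\item[(c)] For each $\beta<\lambda$ there are fewer than $\lambda$ restrictions $w\res\beta$ with $w\in T$.
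\end{enumerate}
For (c), note that the terms with $\gamma>\beta$ contribute only finitely many coordinates below $\beta$. These lie in $\Zh Y$, which has size $<\lambda$.

\smallskip
\emph{Rigidity.} Let $f:A_i\to T$ be a homomorphism. If $\alpha$ has cofinality $\omega_1$, then $\alpha\cap\supp f(x_\alpha)$ is bounded in $\alpha$. By Fodor's lemma and (c), there are an unbounded set $U\subseteq\lambda$ and a fixed vector $c$ such that
\[
f(x_\alpha)=c+t_\alpha,\qquad \supp c\subseteq\alpha,\qquad \supp t_\alpha\cap\alpha=\emptyset\qquad(\alpha\in U).
\]
Thin out $U$ so that $\supp t_\alpha\subseteq\alpha'$ whenever $\alpha<\alpha'$ are in $U$.

Let $b\in F$, and let $\beta<\lambda$ be any ordinal above the supports of $c$ and $f(b)$. For each $\pi\in\Zh$, use (G) to pick $\delta$ with label $(i,b,\pi)$ and ladder in $U\setminus\beta$, and put $w_\pi=f(y_\delta)$. Since $y_\delta-\sum_{k<n}k!\,z_{\delta,k}\in n!A_i$ for all $n$, we have, coordinatewise,
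\begin{equation}\label{e:w}
w_\pi=\pi f(b)+\Big(\sum_k k!\Big)c+\sum_k k!\,t_{\eta_\delta(k)}.
\end{equation}
Hence
\begin{equation}\label{e:diff}
w_\pi-w_0\ \text{ agrees with }\ \pi f(b)\ \text{ below }\beta .
\end{equation}

We draw two conclusions. First, \emph{$f(b)$ has finite support for every $b\in F$.} Otherwise some multiple $mf(b)$ has infinitely many coordinates of the form $k!\,v$, for a fixed $v\ne0$. By \eqref{e:diff} and (b), $\pi v\in Y$ for every $\pi$, contradicting (F2).

Second, let $\xi$ be a finite integer combination of coordinate maps at nonzero ordinals. Then
\begin{equation}\label{e:xi}
\xi(f(b))=0\qquad\text{if } j\neq i\ \text{ or }\ \xi(b)=0 .
\end{equation}
To see this, take $\beta$ above the ordinals occurring in $\xi$. We now know that $f(b)$, $c$ and all $t_\alpha$ have finite support. By \eqref{e:w}, the only possible limit point of $\supp w_\pi$ is $\delta$. So the expression \eqref{e:form} for $w_\pi$ has $E\subseteq\{\delta\}$, and $E=\emptyset$ if $j\ne i$. As $\xi(y_\delta)=\pi\xi(b)$, in both cases $\xi(w_\pi)\in Y$. By \eqref{e:diff}, $\pi\,\xi(f(b))\in Y$ for all $\pi$, and (F2) gives \eqref{e:xi}.

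Finally, $f$ is determined by $f\res F$, because $A_i/F$ is divisible and $T$ is reduced. If $j\neq i$, then \eqref{e:xi} gives $f=0$. This is (R2), and (R1) follows because $Y$ embeds in $\bar A_j\otimes Y$. If $j=i$, then \eqref{e:xi} with $b=x_\alpha$ gives $f(x_0)=0$ and $f(x_\alpha)=\bar x_\alpha\otimes u_\alpha$ for $\alpha>0$, with $u_\alpha\in Y$. Taking $b=x_\alpha+x_{\alpha'}$ and $\xi$ the difference of these two coordinates gives $u_\alpha=u_{\alpha'}$. This is (R3).
\end{proof}

\section{Gluing a rigid family to a group}\label{s:glue}

For an abelian group $Z$, let $P=P(Z)$ be the set of primes $p$ such that $\Z/p$ or $J_p$ embeds in $Z$. A group $C$ is \emph{$P$-divisible} if $pC=C$ for all $p\in P$. Let $D$ be the largest $P$-divisible subgroup of $Z$. The torsion subgroup $tD$ is $P$-divisible and has no $q$-torsion for $q\notin P$, so it is divisible.

\emph{If $Z$ is reduced, then $D$ is cotorsion-free.} Indeed, $D$ is then torsion-free and reduced. If it contained $J_p$, then $p\in P$, so it would contain the divisible group $J_p[1/p]$.

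Let $H$ be a group with reduced centre $Z$. Call a family $(C_i)_{i\in I}$ of $P$-divisible subgroups of $Z$ \emph{admissible} if
\[
G:=\sum_iC_i\ne0\qquad\text{and}\qquad\Hom(H/G,C_i)=0\ \text{ for all } i .
\]
Repetitions are allowed. Let $\Aut(H;(C_i))$ be the group of automorphisms of $H$ that map each $C_i$ onto itself.

Given also a $\mu$-rigid family $(A_i)_{i\in I}$ with $\mu\ge|H|$, form the central product
\begin{equation}\label{e:K}
K=\Big(H\times\bigoplus_{i\in I}A_i\otimes C_i\Big)\Big/\big(e_i\otimes g=g:\ i\in I,\ g\in C_i\big).
\end{equation}
Since $\bar A_i$ is torsion-free, $g\mapsto e_i\otimes g$ is injective. Hence $H$ embeds in $K$, and
\[
K=H\cdot Z(K),\qquad H\cap Z(K)=Z,\qquad K/H=\bigoplus_i\bar A_i\otimes C_i .
\]

\begin{proposition}\label{p:glue}
If $(C_i)$ is admissible, then every automorphism of $K$ preserves $H$, and restriction is an isomorphism $\Aut(K)\to\Aut(H;(C_i))$.
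\end{proposition}

\begin{proof}
Each $\varphi\in\Aut(H;(C_i))$ extends to $K$ by the formula
\begin{equation}\label{e:ext}
\varphi(a\otimes g)=a\otimes\varphi(g)\qquad(a\in A_i,\ g\in C_i).
\end{equation}

Conversely, let $\varphi\in\Aut(K)$ and fix $i$. For $g\in C_i$, consider the homomorphism $A_i\to K/H$ induced by $a\mapsto\varphi(a\otimes g)$. By (R2) and (R3) it equals $a\mapsto\bar a\otimes\psi(g)$ for a unique $\psi(g)\in C_i$, and uniqueness makes $\psi$ additive. So
\[
a\otimes g\longmapsto\varphi(a\otimes g)-a\otimes\psi(g)
\]
is a homomorphism $A_i\otimes C_i\to H\cap Z(K)=Z$. Its image is $P$-divisible, hence lies in the cotorsion-free group $D$. By (R1), applied for each fixed $g$, it is zero. Taking $a=e_i$ gives $\psi(g)=\varphi(g)$. Thus $\varphi(C_i)\subseteq C_i$, and \eqref{e:ext} holds.

In particular $\varphi(G)\subseteq H$, so $\varphi$ induces a homomorphism $H/G\to K/H$. By $(*)$, its image lies in a direct sum of copies of the $C_j$, so it is trivial by admissibility. Hence $\varphi(H)\subseteq H$. The same applies to $\varphi^{-1}$, so $\varphi\res H\in\Aut(H;(C_i))$. By \eqref{e:ext}, this restriction determines $\varphi$.
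\end{proof}

\section{Groups with a large centre}\label{s:large}

In this section $H$ is any group, $Z=Z(H)$, $L=\Aut(H)$, $\kappa=|L|+\aleph_0$ and $\mu=2^\kappa$. We assume $|Z|>\mu$, and keep the notation $P$ and $D$. Our source of automorphisms is the following.
\begin{enumerate}
\item[$(**)$] If $E\le Z$ and $f\in\Hom(H/E,E)$, then $h\mapsto h\,f(hE)$ is an automorphism of $H$, with inverse given by $-f$. Different $f$ give different automorphisms.
\end{enumerate}
Since $H/Z$ embeds in $L$, we can fix a subgroup $H_0$ of size $\le\kappa$ such that $H=H_0Z$ and only the identity automorphism fixes $H_0$ pointwise.

\begin{lemma}\label{l:D}
$|Z/D|\le\mu$, and $Z$ is reduced.
\end{lemma}

\begin{proof}
Choose a pure subgroup $B\le Z$ of size $\le\mu$ that contains $H_0\cap Z$ and a copy of each of the groups $\Q$, $\Z(p^\infty)$, $\Z/p$, $J_p$ that embeds in $Z$. Since $H/H_0B\cong Z/B$, the choice of $H_0$ and $(**)$ give
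\begin{equation}\label{e:B}
\Hom(Z/B,B)=0 .
\end{equation}
Hence $Z/B$ is $p$-divisible for each $p\in P$. This is clear if $B$ contains $\Z/p$. Otherwise $B$ contains $J_p$, and $Z/B$ has no $p$-torsion by purity, so (F3) applies.

If $P=\emptyset$ then $D=Z$. Otherwise let $p_0,p_1,\dots$ list $P$, each prime infinitely often. For each $x\in Z$ choose $x_n\in Z$ and $b_n\in B$ with $x_0=x$ and $x_n=p_nx_{n+1}+b_n$. If $x$ and $x'$ have the same sequence $(b_n)$, then the elements $x_n-x'_n$ generate a $P$-divisible group, so $x-x'\in D$. Thus $|Z/D|\le\mu^{\aleph_0}=\mu$.

A copy of $\Z(p^\infty)$ in $Z$ that is not contained in $B$ would give a direct summand $\Z(p^\infty)$ of $Z/B$, contradicting \eqref{e:B}. So the divisible group $tD$ lies in $B$. Since $|D|>\mu$, the torsion-free rank of $D$ exceeds $\mu$, and $Z/B$ has an element of infinite order. Therefore $Z/B$ maps nontrivially to every nonzero divisible group. By \eqref{e:B}, $B$ is reduced, and hence so is $Z$.
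\end{proof}

So $D$ is torsion-free, and it is a module over the ring $R=\Z[1/p:p\in P][L]$, which has size $\le\kappa$. Call $x\in D$ \emph{abundant} if $D$ contains a direct sum of $\kappa^+$ copies of the module $Rx$. Let $X$ be the set of abundant elements, including $0$, and let $\cJ=\{\Ann x:x\in X\}$, a set of left ideals of $R$. An element of $D$ is abundant exactly when its annihilator is in $\cJ$. If $x\in X$, then $Rx\subseteq X$. Put $G=\sum_{x\in X}Rx$.

\begin{lemma}\label{l:adm}
$|H/G|\le\mu$, and the family $(Rx)_{x\in X}$ is admissible.
\end{lemma}

\begin{proof}
For each left ideal $\fa\notin\cJ$ choose a maximal independent family of copies of $R/\fa$ in $D$. It has at most $\kappa$ members. All these families together generate a submodule $W$ of size $\le\mu$. By maximality, $Rx\cap W=0$ implies $x\in X$.

Using coset representatives, choose a function $\rho:D\to W$ with $\rho(x+w)=\rho(x)+w$ for all $w\in W$. Colour $x\in D$ by $(\rho(rx))_{r\in R}$. There are at most $\mu^\kappa=\mu$ colours. If $x$ and $x'$ have the same colour and $r(x-x')=w\in W$, then $\rho(rx)=\rho(rx')+w$, so $w=0$. Hence $x-x'\in X$. Thus $|D/G|\le\mu$, and Lemma~\ref{l:D} gives $|H/G|\le\mu$. In particular $G\ne0$.

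If $x\in X$, then $G$ contains $\kappa^+$ independent copies of $Rx$. A nonzero homomorphism $H/G\to Rx$ would therefore give $\kappa^+$ elements of $\Hom(H/G,G)$. By $(**)$ this contradicts $|L|\le\kappa$.
\end{proof}

The next lemma is needed only to reach cardinals $\lambda\le|H|$.

\begin{lemma}\label{l:small}
There are a group $H_1$ of size $\le\mu$ with reduced centre and an admissible family $(C_i)_{i\in I}$ in $H_1$, with $|I|\le\mu$, such that $\Aut(H_1;(C_i))\cong L$.
\end{lemma}

\begin{proof}
We repeatedly use the following remark: among $\kappa^+$ independent submodules, at least one meets a given subgroup of size $\le\kappa$ trivially.

Given $\fa,\fb\in\cJ$, the remark lets us choose $y_\alpha,y'_\alpha\in D$ $(\alpha<\kappa^+)$ with annihilators $\fa,\fb$ respectively, so that all the modules $Ry_\alpha,Ry'_\alpha$ are independent. The elements $y_\alpha+y'_\alpha$ show that $\fa\cap\fb\in\cJ$. Consequently each element of $G$ is killed by some member of $\cJ$.

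Let $H_2$ be an $L$-invariant subgroup of size $\le\mu$ with $H_0\le H_2$ and $H=H_2G$. Let $G_1\le G$ be an $R$-submodule of size $\le\mu$ that contains $H_2\cap G$ and, for each $\fa\in\cJ$, contains $\kappa^+$ independent copies of $R/\fa$. Put $H_1=H_2G_1$. Then $H_1\cap G=G_1$ and $H_1/G_1\cong H/G$. The centre of $H_1$ is $Z\cap H_1$, so it is reduced and $P(Z(H_1))\subseteq P$.

Suppose $x\in G_1$ is killed by $\fa\in\cJ$. Choose $y\in G_1$ with $\Ann y=\fa$ and $Rx\cap Ry=0$. Then
\begin{equation}\label{e:difference}
x=(x+y)-y,\qquad \Ann(x+y)=\Ann y=\fa .
\end{equation}
So the family $(C_i)=(Rx)_{x\in X\cap G_1}$ has sum $G_1$, and it is admissible in $H_1$ by Lemma~\ref{l:adm}. Restriction $L\to\Aut(H_1;(C_i))$ is injective because $H_0\le H_1$. It remains to extend a given $\varphi\in\Aut(H_1;(C_i))$ to $H$.

Fix $\fa\in\cJ$, and let $y,y'\in G_1$ have annihilator $\fa$. Write $\varphi(y)=ry$ with $r\in R$. We claim that $\varphi(y')=ry'$. If $Ry\cap Ry'=0$, then $y+y'\in X$, so $\varphi(y+y')=s(y+y')$ for some $s$. Comparing components gives $r-s\in\fa$ and $\varphi(y')=sy'=ry'$. In general, pass through a third such element $y''$ with $Ry''\cap(Ry+Ry')=0$. By \eqref{e:difference}, we have found $r_\fa\in R$ such that
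\[
\varphi(x)=r_\fa x\qquad\text{for all $x\in G_1$ with $\fa x=0$.}
\]
If $\fb\subseteq\fa$ are both in $\cJ$, evaluating at $y$ shows that $r_\fb-r_\fa\in\fa$. Since $\cJ$ is closed under finite intersections, the same formula defines an additive map $G\to G$. It agrees with $\varphi$ on $G_1$, so the two maps combine to an endomorphism $\tilde\varphi$ of $H=H_1G$.

In the same way, $\varphi^{-1}$ gives elements $r'_\fa$ and an endomorphism $\tilde\varphi'$. Let $x\in G$ be killed by $\fa\in\cJ$, take $y$ as above, and put $\fb=\Ann(r_\fa y)\in\cJ$. Then $\fb r_\fa\subseteq\fa$, so $\fb$ kills $r_\fa x$. Also $r'_\fb r_\fa y=y$, so $r'_\fb r_\fa-1\in\fa$. Hence $\tilde\varphi'\tilde\varphi(x)=r'_\fb r_\fa x=x$. Thus $\tilde\varphi'\tilde\varphi$ is the identity of $H$. By symmetry so is $\tilde\varphi\tilde\varphi'$, and $\tilde\varphi\in L$.
\end{proof}

\section{Proofs of the theorems}

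\begin{proof}[Proof of Theorem B]
In case (i), $P=\emptyset$ and the family $(\Z[L]x)_{x\in Z}$ has sum $Z$, so it is admissible by the hypothesis on $\cG$. In case (ii), take the family of Lemma~\ref{l:adm}. In both cases we have an admissible family of at most $|H|$ submodules $C_i$. Each is cotorsion-free and one-generated, hence isomorphic to a member of $\cG$. This is the only use of (i) or (ii), so the theorem holds whenever such a family exists.

Take groups $A_i$ from Lemma~\ref{l:rigid} and define $K$ by \eqref{e:K}. Then $|K|=\lambda$. Since every $C_i$ is $L$-invariant, Proposition~\ref{p:glue} gives (1).

A subset of $K$ of size $<\lambda$ lies in the image of $H\times\bigoplus_iA'_i\otimes C_i$, for some subgroups $A_i'\le A_i$ of size $<\lambda$ containing $e_i$. As $\bar A_i$ is $\lambda$-free, $A'_i=\Z e_i\oplus F_i$ with $F_i$ free. So this image is $H\times\bigoplus_iF_i\otimes C_i$, with $L$ acting by \eqref{e:ext}. This proves (2).

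Finally, $\Hom(H/Z,K/H)=0$ by $(*)$ and the hypothesis on $\cG$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem A]
If $\Aut(K)\cong L$, then $|K/Z(K)|\le\kappa$. So (a) implies (b).

Assume (b), and let $\lambda>\mu=2^\kappa$. Take $H_1$ and $(C_i)_{i\in I}$ from Lemma~\ref{l:small}. For each successor cardinal $\nu$ with $\mu<\nu\le\lambda$, use (F1) and Lemma~\ref{l:rigid} to get a family $(A_{\nu,i})_{i\in I}$ of groups of size $\nu$.

The union of these families is $\mu$-rigid. We need only check that every homomorphism $A_{\nu,i}\to\bar A_{\nu',j}\otimes Y$ vanishes when $\nu\neq\nu'$ and $Y$ is cotorsion-free of size $\le\mu$. If $\nu<\nu'$, the image lies in a direct sum of copies of $Y$ by $(*)$. If $\nu>\nu'$, the target has size $<\nu$, and it is cotorsion-free by $(*)$ and (F2). In both cases (R1) for $A_{\nu,i}$ applies.

Apply Proposition~\ref{p:glue} to $H_1$, this union, and the admissible family $C_{\nu,i}=C_i$. The resulting group $K$ satisfies $\Aut(K)\cong L$ and $|K|=\sum_\nu\nu=\lambda$.
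\end{proof}

\section{Comparison with the printed extension theorem}\label{s:compare}

\subsection*{The two formulations}
In \cite[Theorem 4.6]{AGHS} our $H$, $H/Z$ and $K$ are called $H_{\mathbf c}$, $N_{\mathbf c}$ and $H_{\mathbf m}$, and $\lambda>2^{|H|+|L|}$. The action of $L$ is required to extend to $K$ so that every element of $\Z[L]$ killing $Z$ also kills $Z(K)$. For our $K$ this is clear from \eqref{e:ext}. The conclusions there are (2), (3), and the statement that every automorphism of $K$ is $b\circ g_f$, where $b\in L$ and $g_f(x)=x\,f(xZ(K))$ for some $f\in\Hom(K/Z(K),Z(K))$.

Our (1) gives this with $f=0$. Conversely, those conclusions imply (1). By (3), $b\circ g_f$ preserves $H$. If it fixes $H$ pointwise, then $b-1$ kills $Z$ and hence $Z(K)$, so $b\circ g_f$ is the identity.

The side conditions of \cite[Definition 2.9]{AGHS} also pass to our $K$, because $K/H$ is cotorsion-free and $P$-divisible. Thus $Z(K)$ is reduced, $P(Z(K))=P$, and $K/H^*$ is torsion-free and $P$-divisible for the distinguished subgroup $H^*$ of $H$. Two points of bookkeeping in \cite{AGHS} need adjusting.
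\begin{itemize}
\item In Definition 2.8(2) there, ``$p\notin\mathbb P_*$'' must be read as ``$p\in\mathbb P_*$''. Otherwise $K/H$ would be divisible whenever $P=\emptyset$.
\item If $\cG$ is to serve for $K$ as it did for $H$, one must add to it the cotorsion-free one-generated submodules of $Z(K)$. For example, if $H=\Z^2$, then (2) forces the new one-generated module $\Z^2\oplus\Z^2$ to occur.
\end{itemize}

\subsection*{An extra hypothesis is needed}
Let $H=\Z\oplus\Z/2$. Its centre is reduced and $H/Z$ is trivial. So the printed hypotheses hold with $H^*=H$ and $\cG$ the set of torsion-free submodules of $H$. But no $K=H\cdot Z(K)\neq H$ satisfies (1) and (2), for this or any other $\cG$.

Indeed, such a $K$ is abelian. By (1), no nontrivial automorphism of $K$ fixes $H$ pointwise. So $\Hom(K/H,\Z/2)=0$, and $K/H$ is $2$-divisible. Let $K'$ be the largest $2$-divisible subgroup of $K$. Each element of $K/H$ lies in a countable $2$-divisible subgroup, which lifts to $K$ by (2). Hence $K=H+K'$. Each element of $H\cap K'$ lies in a countable $2$-divisible subgroup of some $H\times M$. The projection of that subgroup to $H$ is zero, so $H\cap K'=0$. Thus $K=H\oplus K'$, and the automorphism $(1,-1)$ contradicts (1).

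\subsection*{Necessity of (i)}
Suppose that (1) holds and that $K/H$ is a nonzero $\lambda$-free abelian group, as in \cite[Theorem 1.3]{AGHS}. Then $K/H$ is torsion-free and not $p$-divisible for any $p$, so it maps nontrivially to $\Z/p$ and to $J_p$. If either group embedded in $Z$, we would get a nontrivial automorphism of $K$ fixing $H$ pointwise. So the reduced group $Z$ is cotorsion-free. It is also nonzero: otherwise $K=H\times Z(K)$, and inverting $Z(K)$ contradicts (1). In particular, when the members of $\cG$ are free abelian, (i) is exactly the missing hypothesis.

For general $\cG$ only the relative freeness (2) of \cite[Theorem 4.6]{AGHS} can be required. For $H=\Z[1/2]$, the condition on $\Z[L]$ above makes $Z(K)$ a $\Z[1/2]$-module, so $K/H$ is not a $\lambda$-free abelian group.

\begin{thebibliography}{9}

\bibitem{AGHS} M.~Asgharzadeh, M.~Golshani, D.~Herden and S.~Shelah, \emph{On groups well represented as automorphism groups of groups}, J. Commut. Algebra \textbf{17} (2025), 251--270; arXiv:2407.09279.

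\bibitem{AGS} M.~Asgharzadeh, M.~Golshani and S.~Shelah, \emph{Representing a ring as the endomorphism ring of an abelian group}, arXiv:2609.06577.

\bibitem{C} A.~L.~S.~Corner, \emph{Fully rigid systems of modules}, Rend. Sem. Mat. Univ. Padova \textbf{82} (1989), 55--66.

\bibitem{CG} A.~L.~S.~Corner and R.~G\"obel, \emph{Prescribing endomorphism algebras, a unified treatment}, Proc. London Math. Soc. (3) \textbf{50} (1985), 447--479.

\bibitem{DG} M.~Dugas and R.~G\"obel, \emph{Every cotorsion-free ring is an endomorphism ring}, Proc. London Math. Soc. (3) \textbf{45} (1982), 319--336.

\bibitem{EM} P.~C.~Eklof and A.~H.~Mekler, \emph{Almost Free Modules: Set-theoretic Methods}, revised edition, North-Holland, 2002.

\bibitem{F} L.~Fuchs, \emph{Abelian Groups}, Springer, 2015.

\bibitem{J} R.~B.~Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.

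\bibitem{O} A.~J.~Ostaszewski, \emph{On countably compact, perfectly normal spaces}, J. London Math. Soc. (2) \textbf{14} (1976), 505--516.

\end{thebibliography}

\end{document}
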